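\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\capp}{\mathrm{cap}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}

\title{Dynamic Geometric Hitting Set and Coverage for Arbitrary Disks in Near Square-Root Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
For points and disks in the plane, the hitting set problem selects the fewest points that pierce all disks, and the coverage problem selects the fewest disks that contain all points. We study both problems for disks with arbitrary centers and radii, under insertions and deletions of points and disks. We give a randomized data structure that maintains a constant-factor approximation of the optimal value $\opt$ of a feasible instance of size $n$ in $O(n^{1/2+\delta})$ amortized time per update, for any constant $\delta>0$. It can report a solution of size $O(\opt)$ in $O(\opt\cdot n^{1/4+\delta})$ time. The best previous update time was $O(n^{12/13+\delta})$, due to Chan and He. For the coverage problem we also recognize infeasible instances within the same update time, and with this requirement the exponent $1/2$ is optimal under the Online Matrix--Vector conjecture. These bounds assume an oblivious adversary. Against an adaptive adversary we obtain $O(n^{2/3+\delta})$ update time. Our algorithm applies more generally to covering points in $\R^3$ by lower halfspaces.
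\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a set $P$ of points and a set $S$ of disks in the plane, with $n=|P|+|S|$. In the {\em hitting set} problem one selects as few points of $P$ as possible so that every disk contains a selected point. In the {\em coverage} problem one selects as few disks of $S$ as possible so that every point lies in a selected disk. An instance is {\em feasible} if a solution exists, and $\opt$ denotes its optimal value. Both problems are NP-hard. Liu and Wang~\cite{LW24} showed that the hitting set problem can be solved exactly in near-linear time when the disks are centered on a line. For arbitrary disks, near-linear time suffices for a constant-factor approximation~\cite{AP20,CH21}.

This paper treats arbitrary disks in the {\em dynamic} setting. Points and disks are inserted and deleted, and after each update we want a constant-factor approximation in time well below $n$. The difficulty is that one update can change $\opt$ from $1$ to $\Omega(n)$. Chan and He~\cite{CH21} maintained an approximation of $\opt$ in $O(n^{12/13+\delta})$ amortized time, where $\delta>0$ is an arbitrarily small constant. To our knowledge, this bound has not been improved for either problem. We lower the exponent to $1/2+\delta$, and show that for the coverage problem, with infeasible instances allowed, it cannot go below $1/2$ unless a standard conjecture fails.

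\subsection{Related work}

In the static setting, Br\"onnimann and Goodrich~\cite{BG95} gave constant-factor approximations for disks and for halfspaces in $\R^3$, and Mustafa and Ray~\cite{MR10} gave approximation schemes. Fast exact algorithms are known for half-planes and for line-separable cases~\cite{LW24,LW24b,LW25,WX24}. They reduce the instance to a problem on a line or a circle, and do not apply to general disks.

Dynamic geometric set cover was introduced by Agarwal, Chang, Suri, Xiao, and Xue~\cite{ACSXX22}, who treated intervals and unit squares. Chan and He~\cite{CH21} obtained $O(n^{2/3+\delta})$ update time for arbitrary axis-parallel squares. Their $O(n^{12/13+\delta})$ bound holds for halfspaces in $\R^3$, and hence for both disk problems. It maintains only the value, although a solution can be found in sublinear time when $\opt\le n^{1-\delta}$. Chan, He, Suri, and Xue~\cite{CHSX22} improved the bound for squares to $O(n^{1/2+\delta})$ and obtained $O(n^{17/23+\delta})$ for half-planes, with efficient reporting of the solution. Dallant and Iacono~\cite{DI22} proved a polynomial lower bound for squares under the Online Matrix--Vector (OMv) conjecture~\cite{HKNS15}.

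\subsection{Our result}

For both disk problems we maintain a constant-factor approximation of $\opt$ in $O(n^{1/2+\delta})$ amortized time per update (Theorem~\ref{thm:main}). This matches the best bound known for axis-parallel squares. A solution of size $O(\opt)$ can be reported on request in $O(\opt\cdot n^{1/4+\delta})$ time. The approximation factor is $2^{O(1/\delta)}$, and each answer is correct with high probability whenever the current instance is feasible. The updates are assumed to be independent of our random choices (an {\em oblivious} adversary).

\paragraph{\bf Infeasible instances.}
One may also require the data structure to announce when no solution exists, as in~\cite{CHSX22}. For the coverage problem this costs no extra time. For the hitting set problem our test takes $O(n^{2/3+\delta})$ time per update (Theorem~\ref{thm:feasible}), so our faster bound for that problem needs the assumption that every disk contains a point.

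\paragraph{\bf Adaptive updates.}
The result of~\cite{CH21} holds even if the updates depend on earlier random choices. A variant of our algorithm has this property too, with $O(n^{2/3+\delta})$ update time for both problems, including the feasibility test (Theorems~\ref{thm:adaptive} and~\ref{thm:feasible}).

\paragraph{\bf Lower bounds.}
Under the OMv conjecture, a data structure for disk coverage that recognizes infeasible instances needs $n^{1/2-o(1)}$ time per update (Theorem~\ref{thm:lower}). This settles the exponent of that problem against oblivious adversaries. If all instances are promised to be feasible, we prove only $n^{1/3-o(1)}$. We prove no lower bound for the hitting set problem. The question of reporting a solution in $O(n^{\alpha}+\opt)$ time with $\alpha<1$, raised in~\cite{CH21}, remains open.

\paragraph{\bf Our approach.}
We lift both problems to $\R^3$. Following Chan and He~\cite{CH21}, we keep only range searching structures, recompute the answer from scratch after every update, and split instances by planar separators. There are two new ingredients.

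The first is a splitting lemma. After choosing a few halfspaces at the points of a weak $\varepsilon$-net, we divide the $xy$-plane into balanced regions so that every input halfspace remains useful in at most two of them. The lemma can be applied recursively. Since the subproblems are regions of the plane, they can be accessed at the cost of two-dimensional range searching, although the input is three-dimensional.

The second is a way to evaluate the resulting recursion tree. Shallow nodes need only a sparse sample of the input, so they are cheap to process. Deep nodes need a dense sample, but each of them contributes little to the solution, so a few random ones suffice. The two effects balance at $\sqrt n$.

\paragraph{\bf Outline.}
Section~\ref{sec:pre} fixes notation and lists the known results we use. Section~\ref{sec:algo} describes the algorithm, Section~\ref{sec:correct} proves it correct, and Section~\ref{sec:implement} implements it and gives the adaptive variant. Section~\ref{sec:feasible} contains the feasibility test and the lower bounds.

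\section{Preliminaries}
\label{sec:pre}

We work in the real RAM model. {\em With high probability} means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

\paragraph{\bf The lifted problem.}
Let $E$ be a set of points in $\R^3$, called {\em elements}. We write an element $e$ as $(x(e),z(e))$, with $x(e)\in\R^2$. Let $H$ be a set of affine functions on $\R^2$, called {\em planes}. A plane $h$ {\em covers} $e$ if $z(e)\le h(x(e))$. For $X\subseteq E$, let $\opt(X)$ be the least number of planes of $H$ that together cover $X$, and let $\opt=\opt(E)$.

A point $p$ lies in the disk with center $c$ and radius $r$ if and only if
\[
|p|^2\le 2c\cdot p-|c|^2+r^2,\qquad\text{or equivalently,}\qquad |c|^2-r^2\le 2p\cdot c-|p|^2 .
\]
The first form turns disk coverage into the lifted problem, with elements $(p,|p|^2)$. The second does the same for disk hitting set, with elements $(c,|c|^2-r^2)$. We therefore work with $E$ and $H$. Until Section~\ref{sec:feasible}, the instance for which an answer is computed is feasible, and $E\ne\emptyset$.

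\paragraph{\bf Parameters.}
Fix an integer $L=\Theta(1/\delta)$ divisible by $3$. We divide the updates into {\em phases}. A phase that starts with $n_0$ objects lasts for $n_0/2$ updates and uses
\[
\beta=\lceil(2n_0)^{1/L}\rceil,\qquad N=\beta^L,\qquad \tau=\beta^{55}.
\]
Thus $n=\Theta(N)$, and at most $N$ objects appear in the phase. When a phase starts we insert all objects into empty structures, which affects amortized bounds by a constant factor. We assume that $\beta$ exceeds a large constant depending on $L$, since smaller instances can be solved by brute force.

The notation $O^*(\cdot)$ hides a factor $\beta^{c}$, where $c$ is an absolute constant {\em independent of $L$}, and constant factors that may depend on $L$. For a suitable $L=\Theta(1/\delta)$ we have $O^*(1)=O(n^\delta)$. We make no attempt to optimize the powers of $\beta$.

\paragraph{\bf Ranges and samples.}
A {\em prism} is a set $\{(x,z): x\in\Delta,\ z>u(x)\}$, where $\Delta$ is an intersection of at most four open or closed half-planes and $u$ is affine or is $-\infty$. A {\em range} is a union of at most $\beta^{53}$ prisms.

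Each element independently receives a random {\em level} in $\{0,\ldots,L\}$, which is at most $j$ with probability $\beta^{j-L}$. Let $E_j$ be the set of current elements of level at most $j$. Then $E_0\subseteq\cdots\subseteq E_L=E$.

\begin{lemma}\label{lem:sample}
At any fixed time, the following hold with high probability.
\begin{enumerate}
\item For every $j$, at most $\tau\beta^j$ elements of the current phase have level at most $j$.
\item For every range $R$ and every $j<L$, \ $|R\cap E_{j+1}|\le\max\{2\beta\,|R\cap E_j|,\ \tau\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is a Chernoff bound, since the expected number is at most $\beta^j$. For the second, fix $E_{j+1}$. Each of its elements belongs to $E_j$ independently with probability $1/\beta$. Prisms cut $N^{O(1)}$ different subsets from $E_{j+1}$, so ranges cut $N^{O(\beta^{53})}$. A subset $Y$ with $|Y|>\tau$ has fewer than $|Y|/(2\beta)$ elements in $E_j$ with probability at most $\exp(-\tau/(8\beta))=\exp(-\beta^{54}/8)$. A union bound finishes the proof. \qed
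\end{proof}

We assume from now on that both statements hold. The second covers all ranges at once, so we may apply it to ranges that depend on the samples.

\paragraph{\bf Known results.}
Below, $\eta>0$ is any constant. We will take $\eta=1/L$, so that $N^\eta=\beta$.

\begin{fact}[\cite{BG95}]\label{fact:bg}
Minimum set cover for points and halfspaces in $\R^3$ can be approximated within a constant factor in polynomial time.
\end{fact}

\begin{fact}[\cite{LT80}]\label{fact:lt}
Given an $m$-vertex planar graph and $r\ge1$, one can find in polynomial time $O(m/\sqrt r)$ vertices whose removal leaves components of at most $r$ vertices.
\end{fact}

\begin{fact}[\cite{AM95}]\label{fact:am}
A set of $m$ points in $\R^3$ can be preprocessed in $O(m^{1+\eta})$ time and updated in $O(m^\eta)$ amortized time, so that a query halfspace can be tested for emptiness in $O(m^\eta)$ time and its $k$ points can be reported in $O(m^\eta+k)$ time.
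\end{fact}

\begin{fact}[\cite{CSW92,Mat93}]\label{fact:csw}
Given $m$ points in the plane and $m\le s\le m^2$, one can construct in $O(s^{1+\eta})$ time a family of canonical subsets of total size $O(s^{1+\eta})$ with the following property. The points in any intersection of at most four half-planes form a disjoint union of $O(m^{1+\eta}/\sqrt s)$ canonical subsets, which can be found in $O(m^{1+\eta}/\sqrt s)$ time.
\end{fact}

\section{The algorithm description}
\label{sec:algo}

The algorithm uses two procedures. Each receives a small set $T$ of elements and accesses $H$ only through a data structure. Their outputs are always correct, and their time bounds hold with high probability. The first covers $T$ almost optimally and is given in Section~\ref{sec:implement}.

\begin{lemma}[Covering]\label{lem:cover}
There is an absolute constant $c_0$ such that, given $T\subseteq E$ with $|T|\le\tau$, we can find in $O^*(1)$ time a set $A\subseteq H$ that covers $T$ and has $|A|\le\min\{|T|,\ c_0\,\opt(T)\}$.
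\end{lemma}

The second splits the instance and is given in Section~\ref{sec:split}. For a nonempty set $G\subseteq H$, let $g(x)=\max_{h\in G}h(x)$. The {\em cap} of an affine function $u$ with respect to $G$ is the convex set
\[
\capp(u)=\{x\in\R^2: u(x)>g(x)\}.
\]
If $h$ covers an element $e$ that $G$ does not cover, then $x(e)\in\capp(h)$.

\begin{lemma}[Splitting]\label{lem:split}
Given $T\subseteq E$ with $\beta^{13}<|T|\le\tau$, we can find in $O^*(1)$ time a set $G\subseteq H$ with $1\le|G|\le\beta^{13}$ and pairwise disjoint regions $\Omega_0,\ldots,\Omega_b\subseteq\R^2$ with $b<\beta^5$, such that the following hold.
\begin{enumerate}
\item The regions are unions of faces (of any dimension) of one arrangement of at most $\beta^{18}$ lines.
\item Each region contains $x(e)$ for at most $|T|/(2\beta)$ elements $e\in T$.
\item For every $h\in H$ there is an index $i$ with $\capp(h)\subseteq\Omega_0\cup\Omega_i$.
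\end{enumerate}
\end{lemma}

\paragraph{\bf The tree.}
We define a tree $\calT$ of depth $L$. Each node $v$ has a region $\Omega_v\subseteq\R^2$ and {\em picks} a set $C_v\subseteq H$. Let $A_v$ be the set of planes picked by the proper ancestors of $v$. The subproblem of $v$ is
\[
X_v=\{e\in E:\ x(e)\in\Omega_v\text{ and no plane of }A_v\text{ covers }e\}.
\]
The region of the root is $\R^2$. To {\em process} a node $v$ of depth $j$, we find $T_v=X_v\cap E_j$ and compute a cover $A$ of $T_v$ by Lemma~\ref{lem:cover}. There are three cases.
\begin{enumerate}
\item If $j=L$, then $v$ is a leaf and picks $C_v=A$.
\item If $j<L$ and $|A|\le\beta^{13}$, then $v$ is {\em light}. It picks $C_v=A$ and has one child, with region $\Omega_v$.
\item Otherwise $v$ is {\em heavy}. We discard $A$ and apply Lemma~\ref{lem:split} to $T_v$. The node picks $C_v=G$ and has one child with region $\Omega_v\cap\Omega_i$ for each $0\le i\le b$.
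\end{enumerate}
Let $Z=\sum_v|C_v|$. We will prove that the picked planes cover $E$ and that $Z=O(\opt)$. To report a solution, we process all of $\calT$.

\paragraph{\bf Estimating $Z$.}
After an update we process only a random part of $\calT$, in the manner of Knuth's estimator for the size of a search tree~\cite{Knu75}. Put $W_j=\tau^2N/\beta^j$. A {\em run} with guess $k\le 2N$ uses the probabilities
\[
q_j=\min\{1,\ \beta W_j/k\},\qquad\text{so that}\quad 1=q_0\ge q_1\ge\cdots\ge q_L .
\]
It processes the root. Each child, of depth $j$, of a processed node is processed independently with probability $q_j/q_{j-1}$. The run returns
\[
\hat Z=\sum_{v\text{ processed}}|C_v|/q_{\mathrm{depth}(v)} .
\]
A run is abandoned if it exceeds a time limit of $O^*(\sqrt N)$, fixed in Section~\ref{sec:implement}. We try the powers of two $k\le2N$ in increasing order, and take $2\hat Z$ from the first run that finishes. The output is the median of $\Theta(\log N)$ independent repetitions of this search.

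\begin{theorem}\label{thm:main}
For any constant $\delta>0$, the lifted problem, and hence the hitting set and coverage problems for arbitrary disks, admit a randomized data structure with $O(n^{1/2+\delta})$ amortized time per insertion or deletion and the following guarantee against an oblivious adversary. After each update that leaves a feasible instance, with high probability it returns a number between $\opt$ and $2^{O(1/\delta)}\opt$, and it can report a solution of size at most $2^{O(1/\delta)}\opt$ in $O(\opt\cdot n^{1/4+\delta})$ time.
\end{theorem}

\section{Algorithm correctness}
\label{sec:correct}

We first analyze the tree and the estimator, assuming Lemmas~\ref{lem:cover} and~\ref{lem:split}. The first task is to check that the sets $T_v$ are small enough for these lemmas.

\begin{observation}\label{obs:range}
For every node $v$, we can compute in $O^*(1)$ time a range $R_v$ with $X_v=R_v\cap E$.
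\end{observation}
\begin{proof}
The region $\Omega_v$ is a union of faces of an arrangement of at most $L\beta^{18}$ lines, and $|A_v|\le L\beta^{13}$. Add the line $h(x)=h'(x)$ for each nonparallel pair $h,h'\in A_v$. The vertical decomposition of the resulting arrangement has $O(L^4\beta^{52})\le\beta^{53}$ pieces, counting trapezoids, edges and vertices. Each piece is an intersection of at most four open or closed half-planes, and a single plane of $A_v$ is highest throughout it. Every piece inside $\Omega_v$ thus gives one prism. \qed
\end{proof}

\begin{lemma}\label{lem:size}
Every node $v$ of depth $j$ has $|T_v|\le\tau$ and $|X_v|\le(2\beta)^{L-j}\tau$.
\end{lemma}
\begin{proof}
For the root, $|T_v|=|E_0|\le\tau$. Suppose that $|T_v|\le\tau$, and let $w$ be a child of $v$. If $v$ is light, then $X_w\cap E_j=\emptyset$. If $v$ is heavy, then $|T_v|\ge|A|>\beta^{13}$, so Lemma~\ref{lem:split} applies and gives $|X_w\cap E_j|\le\tau/(2\beta)$. In both cases Lemma~\ref{lem:sample}, applied to $R_w$, yields $|T_w|\le\tau$. The bound on $|X_v|$ follows from $L-j$ applications of Lemma~\ref{lem:sample} to $R_v$. \qed
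\end{proof}

Let $Z_v$ be the sum of $|C_w|$ over the nodes $w$ in the subtree of $v$.

\begin{lemma}\label{lem:ratio}
The planes picked in the subtree of $v$ cover $X_v$, and $Z_v\le c_02^{L+1}\opt(X_v)$. In particular, $\opt\le Z\le c_02^{L+1}\opt$, and $Z_v\le W_j$ if $v$ has depth $j$.
\end{lemma}
\begin{proof}
A leaf covers $T_v=X_v$. At a light node, every element of $X_v$ is covered by $C_v$ or passes to the child. Let $v$ be heavy, and let $e\in X_v$ be an element not covered by $G$. By feasibility some $h\in H$ covers $e$. Then $x(e)\in\capp(h)$, so $x(e)$ lies in one of the regions and $e$ passes to a child. The first claim follows by induction.

For the second claim, note that $|C_v|\le|A|\le c_0\opt(X_v)$ at every node. At a heavy node this holds because $|G|\le\beta^{13}<|A|$. We also have
\begin{equation}\label{eq:two}
\sum_{w\text{ child of }v}\opt(X_w)\le2\,\opt(X_v).
\end{equation}
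This is clear if $v$ is light. If $v$ is heavy, take an optimal cover of $X_v$. A plane $h$ in it can cover an element of the $i$-th child only if $\capp(h)$ meets $\Omega_i$. By Lemma~\ref{lem:split}, this happens for at most two indices $i$, which proves~\eqref{eq:two}. Summing over the depths gives $Z_v\le c_0(1+2+\cdots+2^L)\opt(X_v)$.

Finally, $\opt(X_v)\le|X_v|$, so Lemma~\ref{lem:size} gives $Z_v\le c_02^{L+1}(2\beta)^{L-j}\tau\le W_j$. \qed
\end{proof}

\begin{lemma}\label{lem:count}
The number $t_j$ of nodes of depth $j$ is $O^*(\min\{\opt,\ \beta^j\})$.
\end{lemma}
\begin{proof}
Only heavy nodes branch, so $t_j$ is at most $1$ plus $\beta^5$ times the number of heavy nodes of depth less than $j$. Each heavy node picks a plane, so there are at most $Z=O(\opt)$ of them. Moreover, the sets $T_v$ of the heavy nodes of depth $i$ are nonempty and pairwise disjoint. Hence there are at most $|E_i|\le\tau\beta^i$ heavy nodes of depth $i$. \qed
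\end{proof}

To analyze a run, we fix the random bits used inside the two procedures, and with them the tree. The lemmas above hold for every outcome of these bits.

\begin{lemma}\label{lem:variance}
If $k\le2\,\opt$, then a run without a time limit satisfies $Z\le2\hat Z\le3Z$ with probability at least $1-8L/\beta$.
\end{lemma}
\begin{proof}
Let $D_j$ be the set of processed nodes of depth $j$, and define
\[
M_j=\sum_{i<j}\ \sum_{v\in D_i}\frac{|C_v|}{q_i}+\sum_{v\in D_j}\frac{Z_v}{q_j}.
\]
Then $M_0=Z$ and $M_L=\hat Z$. Given $D_0,\ldots,D_{j-1}$, we have
\[
M_j-M_{j-1}=\sum_v Z_v\Bigl(\frac{\xi_v}{q_j}-\frac1{q_{j-1}}\Bigr),
\]
where $v$ runs over the children of the nodes in $D_{j-1}$, and the $\xi_v$ are independent indicators of mean $q_j/q_{j-1}$. Hence $(M_j)$ is a martingale.

If $q_j=1$, the $j$-th increment is zero. Suppose that $q_j<1$. The parent of a node of depth $j$ is processed with probability $q_{j-1}$, so the second moment of the increment is at most
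\[
\sum_{v\text{ of depth }j}\frac{Z_v^2}{q_j}\ \le\ \frac{W_jZ}{q_j}\ =\ \frac{kZ}{\beta}.
\]
Since $k\le2Z$, the variance of $\hat Z$ is at most $2LZ^2/\beta$. Chebyshev's inequality gives the claim. \qed
\end{proof}

\subsection{Proof of the splitting lemma}
\label{sec:split}

Let $t=|T|$. We choose $G$ so that the caps of all input planes contain few elements of $T$. We then enclose these caps in the caps of a few auxiliary planes that form a planar graph, and apply a separator to that graph.

\paragraph{\bf Choosing $G$.}
We use a simple form of the weak $\varepsilon$-net construction of Alon, B\'ar\'any, F\"uredi, and Kleitman~\cite{ABFK92}. Let $a=\lfloor t/(3\beta^4)\rfloor$. Sort the $t$ points $x(e)$, $e\in T$, by their first coordinates, breaking ties arbitrarily. For each multiple $i$ of $a$ with $0<i<t$, let $\ell_i$ be the vertical line through the $i$-th point. For every pair consisting of one of the first $i$ points and one of the others, mark one point of $\ell_i$ on the segment between them. Sort the at most $t^2$ marks along $\ell_i$ and put every $a^2$-th mark into the {\em net}. The net has at most $(t/a)^3\le64\beta^{12}\le\beta^{13}$ points.

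Every convex set $K$ containing at least $3a$ of the $t$ points meets the net. Indeed, take the least multiple $i$ of $a$ such that $K$ contains at least $a$ of the first $i$ points. It contains fewer than $2a$ of them, and so at least $a$ of the others. Thus $K$ contains at least $a^2$ marks of $\ell_i$, and its marks are consecutive.

For each net point $y$, put into $G$ a plane of $H$ that is highest at $y$. Lemma~\ref{lem:lp} below finds such a plane in $O^*(1)$ time. For an affine function $u$, let $T(u)=\{e\in T:x(e)\in\capp(u)\}$. The cap of a plane of $H$ is convex and contains no net point, so
\begin{equation}\label{eq:shallow}
|T(h)|<t/\beta^4\qquad\text{for every }h\in H.
\end{equation}

\paragraph{\bf The auxiliary planes.}
The following step is a sampling substitute for a shallow cutting~\cite{Mat92b}. The set $T(u)$ corresponds to those points $(x(e),g(x(e)))$ that lie strictly below the graph of $u$. Hence there are $O(t^3)$ distinct sets $T(u)$, and we can list them in $O^*(1)$ time. Note that $\log t=O(\log\beta)$.

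Draw $\rho=\lceil c_1\log\beta\rceil$ independent samples $F_1,\ldots,F_\rho$ from $T$, each consisting of $\lfloor\beta^4/2\rfloor$ uniform draws. A fixed set of size less than $t/\beta^4$ is missed by a given sample with probability at least $1/2$. A fixed set of size more than $\lambda=c_2\,t\beta^{-4}\log\beta$ is missed with probability $\beta^{-\Omega(c_2)}$. For large constants $c_1$ and $c_2$, a union bound shows that both of the following hold with probability at least $1/2$.
\begin{enumerate}
\item[(a)] Every set $T(u)$ of size less than $t/\beta^4$ is disjoint from some $F_i$.
\item[(b)] Every set $T(u)$ that is disjoint from some $F_i$ has size at most $\lambda$.
\end{enumerate}
We check (a) and (b), and repeat the sampling until they hold.

Identify the function $u(x)=u_1x_1+u_2x_2+u_3$ with the point $(u_1,u_2,u_3)$. Let $\sigma>0$ bound $|h_1|$ and $|h_2|$ for all $h\in H$; such a bound is maintained with a heap. Define
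\[
Q_i=\{u:\ |u_1|,|u_2|\le\sigma,\ \ u(x(e))\le g(x(e))\text{ for all }e\in F_i\}.
\]
This polyhedron in $\R^3$ has $O(\beta^4)$ facets, and hence $O(\beta^4)$ vertices. Its only unbounded direction is $(0,0,-1)$. Let $Q$ be the convex hull of $Q_1\cup\cdots\cup Q_\rho$, and let $V$ be its vertex set. Every vertex of $Q$ is a vertex of some $Q_i$, so $|V|=O(\beta^4\log\beta)$. By~(b), $|T(u)|\le\lambda$ for all $u\in V$. By~\eqref{eq:shallow} and~(a), $H\subseteq Q$.

The bounded facets of $Q$ project onto a convex subdivision of the square $[-\sigma,\sigma]^2$. Triangulate them by diagonals, and let $\Gamma$ be the resulting planar graph on $V$.

\begin{observation}\label{obs:graph}
(i) For each $h\in H$, there is a triangle $u,u',u''$ of $\Gamma$ such that $\capp(h)\subseteq\capp(u)\cup\capp(u')\cup\capp(u'')$. (ii) For each $x\in\R^2$, the set $\{u\in V:x\in\capp(u)\}$ is empty or induces a connected subgraph of $\Gamma$.
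\end{observation}
\begin{proof}
The point $h\in Q$ lies on or vertically below one of the triangles. As a function, $h$ is therefore everywhere at most a convex combination of the three vertices of that triangle. This gives~(i).

For~(ii), the map $u\mapsto u(x)$ is linear and strictly decreases along the unbounded edges of $Q$. From any vertex that is not a maximizer, some bounded edge leads to a vertex of larger value. The maximizers form a bounded face, whose graph is connected. Hence the vertices with $u(x)>g(x)$ induce a connected subgraph. \qed
\end{proof}

\paragraph{\bf The regions.}
Apply Fact~\ref{fact:lt} to $\Gamma$ with $r=\beta^{5/2}$. Let $V_0$ be the removed set, so $|V_0|=O(\beta^{11/4}\log\beta)$, and let $V_1,\ldots,V_b$ be the vertex sets of the remaining components. Define
\[
\Omega_0=\bigcup_{u\in V_0}\capp(u),\qquad
\Omega_i=\Bigl(\bigcup_{u\in V_i}\capp(u)\Bigr)\setminus\Omega_0\quad(1\le i\le b).
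\]
If $x\notin\Omega_0$, then by Observation~\ref{obs:graph}(ii), all vertices whose caps contain $x$ lie in one component. So the regions are pairwise disjoint. Also $b\le|V|<\beta^5$.

The regions are determined by the lines $u(x)=h(x)$ with $u\in V$ and $h\in G$. There are at most $\beta^{18}$ such lines, which proves the first statement of the lemma. For every $0\le i\le b$, the number of elements of $T$ that project into $\Omega_i$ is at most
\[
|V_i|\,\lambda=O(t\beta^{-5/4}\log^2\beta)\le t/(2\beta),
\]
which proves the second. The vertices of a triangle of $\Gamma$ that are not in $V_0$ lie in a single component, so Observation~\ref{obs:graph}(i) proves the third. All steps take time polynomial in $\tau$, and $O(\log N)$ sampling rounds suffice with high probability. This proves Lemma~\ref{lem:split}.

\section{Algorithm implementation}
\label{sec:implement}

We need one structure for the planes and one for each set $E_j$. The former answers linear programming queries. The construction follows the approach of Chan~\cite{Chan96}.

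\begin{lemma}\label{lem:lp}
The set $H$ can be maintained in $O^*(1)$ amortized time per update so that the following query takes $O^*(1)$ time with high probability. Given a nonempty set $Y$ of at most $\tau$ points in $\R^3$, compute
\[
\mu(Y,H)=\max_{(x,z)\in\conv(Y)}\ \min_{h\in H}\ \bigl(z-h(x)\bigr),
\]
together with a set $B\subseteq H$ of at most five planes such that $\mu(Y,B)=\mu(Y,H)$. In particular, taking $Y=\{(y,0)\}$ finds a plane that is highest at $y$.
\end{lemma}
\begin{proof}
Store the planes in an array of $N$ slots, and build a complete $\beta$-ary tree of depth $L$ over the slots. Each node keeps the planes in its slots, viewed as points of $\R^3$, in the structure of Fact~\ref{fact:am}. An update changes $L+1$ of these structures.

The query is a linear program in the four variables $(x,z,\mu)$. We maximize $\mu$ subject to $(x,z)\in\conv(Y)$ and to $\mu\le z-h(x)$ for $h\in H$, breaking ties lexicographically. In every subproblem we keep the constraints of $\conv(Y)$ and of one fixed plane $h_0\in H$. Then each subproblem has a unique optimum, which is determined by at most four further planes.

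Regard all the planes at a tree node as one compound constraint. These constraints form an LP-type problem of dimension at most four, and testing whether one of them is violated is a halfspace emptiness query. Clarkson's reweighting algorithm~\cite{Cla95,GW96} solves such a problem with $m$ constraints in $O(\log m)$ expected rounds. Each round solves a subproblem with at most $c_3$ constraints, for an absolute constant $c_3$, and makes $m$ violation tests. The optimum of the last subproblem is the overall optimum.

To solve the problem for at most $c_3$ nodes of equal depth, we run this algorithm on their at most $c_3\beta$ children and solve its subproblems recursively. At the leaves we use brute force, which also finds the determining planes. Together with $h_0$, those of the last subproblem form $B$. The expected time from the root is $O(\log\beta)^L\cdot O^*(1)=O^*(1)$. Restarting whenever twice this bound is exceeded gives the bound with high probability. \qed
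\end{proof}

We can now give the covering procedure. Replacing one plane by a few planes of the envelope is a familiar device in polytope separation~\cite{MS95,BG95}.

\begin{proof}[of Lemma~\ref{lem:cover}]
List the $O(|T|^3)$ nonempty subsets $Y\subseteq T$ that closed lower halfspaces cut from $T$, and query Lemma~\ref{lem:lp} with each. If $\mu(Y,H)\le0$, add the returned set $B$ to a set $H'$. In this case $\mu(Y,B)\le0$, so $B$ covers every element of $Y$.

Suppose that $Y$ is the set of elements of $T$ covered by some $h\in H$. Then $h$ covers all of $\conv(Y)$, so $\mu(Y,H)\le0$, and five planes of $H'$ cover $Y$. Hence $H'$ contains a cover of $T$ of size at most $5\,\opt(T)$. Since $|H'|=O^*(1)$, we can apply Fact~\ref{fact:bg} to $T$ and $H'$. Removing redundant planes from its output ensures $|A|\le|T|$. \qed
\end{proof}

The next lemma is where we use the fact that the subproblems are defined by planar regions.

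\begin{lemma}\label{lem:prism}
Let $1\le U\le N$. A set of elements that receives at most $m\le N$ insertions can be maintained in $O^*(U)$ amortized time per update, so that the $k$ elements in a query prism can be reported in $O^*(1+\sqrt{m/U}+k)$ time.
\end{lemma}
\begin{proof}
For a static set of $m'\le m$ elements, apply Fact~\ref{fact:csw} to their projections, with $s=m'\min\{m',U\}$. Store each canonical subset in the structure of Fact~\ref{fact:am}. This takes $O^*(m'U)$ time. A query decomposes the base of the prism into $O^*(1+\sqrt{m/U})$ canonical subsets, and makes one halfspace reporting query in each.

To delete an element, remove it from all canonical subsets containing it. The total cost of all deletions is $O^*(m'U)$, which we charge to the construction. Insertions are handled by the logarithmic method~\cite{BS80}, at the cost of a factor $O(\log N)$. \qed
\end{proof}

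\paragraph{\bf Running time.}
We store each $E_j$ in the structure of Lemma~\ref{lem:prism} with $U=\sqrt N$. All structures together take $O^*(\sqrt N)$ amortized time per update. By Lemmas~\ref{lem:sample} and~\ref{lem:size} and Observation~\ref{obs:range}, a node of depth $j$ is processed in time
\begin{equation}\label{eq:node}
O^*\Bigl(1+\sqrt{\beta^j/\sqrt N}\Bigr).
\end{equation}
This is at most $O^*(N^{1/4})$. By Lemmas~\ref{lem:ratio} and~\ref{lem:count}, processing the whole tree reports a cover of size at most $c_02^{L+1}\opt$ in $O^*(\opt\cdot N^{1/4})$ time.

Now consider a run with $k\ge\opt$. The expected number of processed nodes of depth $j$ is $q_jt_j$. Lemma~\ref{lem:count} bounds this both by $O^*(\beta^j)$ and by $(\beta W_j/k)\cdot O^*(\opt)$, so
\begin{equation}\label{eq:visited}
q_jt_j=O^*\bigl(\min\{\beta^j,\ N/\beta^j\}\bigr).
\end{equation}
The bound~\eqref{eq:node} is also $O^*(1+\beta^j/\sqrt N)$. Hence the expected time spent at depth $j$ is
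\[
O^*\Bigl(\min\{\beta^j,\ N/\beta^j\}+\frac N{\beta^j}\cdot\frac{\beta^j}{\sqrt N}\Bigr)=O^*(\sqrt N).
\]
We set the time limit to $\beta$ times the resulting bound on the expected time of the run. By Markov's inequality, the run with $\opt\le k<2\,\opt$ finishes with probability at least $1-1/\beta$.

Apply Lemma~\ref{lem:variance} to the $O(\log N)$ guesses below $2\,\opt$. With probability $1-O(\log N/\beta)$, the first run that finishes uses one of these guesses and yields a value in $[\opt,\ 3c_02^{L+1}\opt]$. The median therefore lies in this interval with high probability. The time limit keeps the update time at $O^*(\sqrt N)$ even when the instance is infeasible or a random event fails. This proves Theorem~\ref{thm:main}.

\paragraph{\bf Adaptive updates.}
The levels are the only random choices that must persist between updates. We can avoid them at some cost in time.

\begin{theorem}\label{thm:adaptive}
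The approximation of $\opt$ in Theorem~\ref{thm:main} can be maintained against an adaptive adversary in $O(n^{2/3+\delta})$ amortized time per update.
\end{theorem}
\begin{proof}
Keep the structure of Lemma~\ref{lem:lp}, an array of the elements, and one structure of Lemma~\ref{lem:prism} for $E$ with $U=N^{1/3}$. After each update we draw new levels, as follows. Let $j^*=2L/3$. We generate $E_{j^*}$ and the levels of its members explicitly, in $O^*(N^{2/3})$ time, by random jumps through the array. Any other element draws its level, conditioned to exceed $j^*$, when we first need it. Lemma~\ref{lem:sample} holds for these fresh levels whatever the adversary has done.

A processed node $v$ of depth $j\le j^*$ receives the list $X_v\cap E_{j^*}$ from its parent and extracts $T_v$ from it. The lists at one depth are disjoint, and $t_j=O^*(N^{2/3})$. So these depths take $O^*(N^{2/3})$ time in total.

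A processed node $v$ of depth $j>j^*$ reports all of $X_v$ and extracts $T_v$. By Lemmas~\ref{lem:size} and~\ref{lem:prism}, this takes $O^*(N^{1/3})$ time. By~\eqref{eq:visited}, a run with $k\ge\opt$ processes $O^*(N^{1/3})$ such nodes in expectation. The preceding analysis now applies with a time limit of $O^*(N^{2/3})$. \qed
\end{proof}

\section{Infeasible instances and lower bounds}
\label{sec:feasible}

A single uncovered element makes an instance infeasible, so sampling cannot detect infeasibility. We use a partition tree with counters, as Chan and He~\cite{CH21} do to find points of low depth.

\begin{fact}[\cite{Mat92a,AM94}]\label{fact:partition}
A set of $m$ points in $\R^3$ (resp., $\R^2$) can be stored in $O(m^{1+\eta})$ time at the leaves of a tree of bounded degree with the following property. For any halfspace (resp., disk), a top-down search visits $O(m^{\alpha+\eta})$ nodes and finds nodes whose leaf sets partition the points inside it. Here $\alpha=2/3$ (resp., $\alpha=1/2$).
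\end{fact}

\begin{theorem}\label{thm:feasible}
Feasibility can be maintained in $O(n^{1/2+\delta})$ amortized time per update for disk coverage, and in $O(n^{2/3+\delta})$ amortized time for the lifted problem and hence for disk hitting set.
\end{theorem}
\begin{proof}
For disk coverage we work with the original points and disks, and $\alpha=1/2$. Otherwise $\alpha=2/3$. The {\em depth} of an element is the number of planes (or disks) covering it. We must decide whether the minimum depth is zero.

First, the depth of a query element can be computed in $O^*(N^\alpha)$ time, with the same amortized update time. We count separately among the objects inserted and the objects deleted during the phase, and subtract, so it suffices to support insertions. For planes, use Fact~\ref{fact:partition} in the dual space together with the logarithmic method. For disks, use the logarithmic method but never merge groups of size at least $\sqrt N$. A group of $m$ disks is preprocessed in $O^*(m^2)$ time for point location in its arrangement, with the depth stored at every face. There are $O(\sqrt N)$ groups, so the claimed bounds follow.

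Next, divide the elements into $O(\log N)$ groups by the logarithmic method, and store each group in the tree of Fact~\ref{fact:partition}. Each node has a counter, and the depth of an element is the sum of the counters on its root-to-leaf path. Each node also stores the least such sum, taken from that node down to a leaf. When a group is built, we initialize its leaves by depth queries.

Inserting or deleting a plane or disk adds $\pm1$ to the counters of the nodes found by the search, after which we recompute the minima at the visited nodes. Deleting an element sets its leaf to $+\infty$ and updates the minima on its path. The roots give the minimum depth. Each element takes part in $O(\log N)$ constructions, so the amortized time is $O^*(N^\alpha)$. \qed
\end{proof}

\paragraph{\bf Lower bounds.}
In the OMv problem we are given a $d\times d$ Boolean matrix $M$ and then $d$ vectors $v$, one at a time. Each Boolean product $Mv$ must be output before the next vector arrives. The OMv conjecture~\cite{HKNS15} states that, for every $\gamma>0$, no algorithm with error probability at most $1/3$ does this in $O(d^{3-\gamma})$ total time. Our reduction adapts the one that Dallant and Iacono~\cite{DI22} gave for squares. It uses rational coordinates of $O(\log n)$ bits, and it applies in any model of computation in which the conjecture is assumed.

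\begin{theorem}\label{thm:lower}
Assume the OMv conjecture, and let $\gamma>0$ and $C\ge1$ be constants. Consider data structures for disk coverage that answer after every update, with error probability at most $1/3$ per answer against an oblivious adversary.
\begin{enumerate}
\item None decides feasibility in $O(n^{1/2-\gamma})$ amortized time per update.
\item None returns a number in $[\opt,C\cdot\opt]$ in $O(n^{1/3-\gamma})$ amortized time per update, even if all instances are feasible.
\end{enumerate}
\end{theorem}
\begin{proof}
Running $O(\log d)$ copies makes all answers below correct with high probability. Let $m\ge1$ be an integer and $d\ge2$. For each entry $M_{ij}=1$, insert the $m$ points $(3dj+l/m,\ i)$, $0\le l<m$. The {\em column disk} with center $(3dj,0)$ and radius $d+1$ contains exactly the points of column $j$.

Let $r=17d^4$. The two {\em row disks} of row $i$ have radius $r$ and centers $(0,\ i\pm(r+\frac12))$. They contain no point of row $i$. Any other point has abscissa at most $4d^2$ and is at vertical distance at most $r-\frac12$ from one of the two centers. Since $16d^4+(r-\frac12)^2\le r^2$, it lies in a row disk.

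Given a vector $v$, we update the column disks so that the $j$-th is present if and only if $v_j=0$. Then, for each $i$ in turn, we insert the two row disks of row $i$, read the answer, and delete them. These disks and the column disks cover all points if $(Mv)_i=0$, and miss at least $m$ points otherwise. Each vector costs $O(d)$ updates.

For the first statement, take $m=1$. The instance is feasible exactly when $(Mv)_i=0$. We have $n=O(d^2)$ and make $O(d^2)$ updates in total. An update time of $O(n^{1/2-\gamma})$ would solve OMv in $O(d^{3-2\gamma}\log d)$ time.

For the second, take $m=\lfloor C(d+2)\rfloor+1$. Before inserting a point, insert a disk of radius $1/(3m)$ centered at it, so that the instance is always feasible. Now $\opt\le d+2$ if $(Mv)_i=0$, and $\opt\ge m$ otherwise. The answer distinguishes these cases, and $n=O(d^3)$. Split an OMv instance of dimension $D=d^3$ into $d^4$ blocks of size $d\times d$, and use one data structure per block. Each receives $O(d^3+dD)=O(d^4)$ updates. An update time of $O(n^{1/3-\gamma})$ would give total time $O(d^{9-3\gamma}\log d)=O(D^{3-\gamma}\log D)$. \qed
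\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:feasible} together maintain a constant-factor approximation for disk coverage on all instances, feasible or not, in $O(n^{1/2+\delta})$ amortized time. By Theorem~\ref{thm:lower}, the exponent $1/2$ is optimal under the OMv conjecture.

\begin{thebibliography}{99}

\bibitem{ACSXX22} P.~K. Agarwal, H.-C. Chang, S.~Suri, A.~Xiao, and J.~Xue. Dynamic geometric set cover and hitting set. {\em ACM Trans. Algorithms}, 18(4):40:1--40:37, 2022.

\bibitem{AM94} P.~K. Agarwal and J.~Matou\v{s}ek. On range searching with semialgebraic sets. {\em Discrete Comput. Geom.}, 11:393--418, 1994.

\bibitem{AM95} P.~K. Agarwal and J.~Matou\v{s}ek. Dynamic half-space range reporting and its applications. {\em Algorithmica}, 13:325--345, 1995.

\bibitem{AP20} P.~K. Agarwal and J.~Pan. Near-linear algorithms for geometric hitting sets and set covers. {\em Discrete Comput. Geom.}, 63:460--482, 2020.

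\bibitem{ABFK92} N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, and D.~J. Kleitman. Point selections and weak $\varepsilon$-nets for convex hulls. {\em Combin. Probab. Comput.}, 1:189--200, 1992.

\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. {\em J. Algorithms}, 1:301--358, 1980.

\bibitem{BG95} H.~Br\"onnimann and M.~T. Goodrich. Almost optimal set covers in finite VC-dimension. {\em Discrete Comput. Geom.}, 14:463--479, 1995.

\bibitem{Chan96} T.~M. Chan. Fixed-dimensional linear programming queries made easy. In {\em Proc. SoCG}, 1996.

\bibitem{CH21} T.~M. Chan and Q.~He. More dynamic data structures for geometric set cover with sublinear update time. In {\em Proc. SoCG}, 2021. arXiv:2103.07857.

\bibitem{CHSX22} T.~M. Chan, Q.~He, S.~Suri, and J.~Xue. Dynamic geometric set cover, revisited. In {\em Proc. SODA}, 2022. arXiv:2111.01196.

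\bibitem{CSW92} B.~Chazelle, M.~Sharir, and E.~Welzl. Quasi-optimal upper bounds for simplex range searching and new zone theorems. {\em Algorithmica}, 8:407--429, 1992.

\bibitem{Cla95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. {\em J. ACM}, 42:488--499, 1995.

\bibitem{DI22} J.~Dallant and J.~Iacono. Conditional lower bounds for dynamic geometric measure problems. In {\em Proc. ESA}, 2022. arXiv:2112.10095.

\bibitem{GW96} B.~G\"artner and E.~Welzl. Linear programming: Randomization and abstract frameworks. In {\em Proc. STACS}, 1996.

\bibitem{HKNS15} M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In {\em Proc. STOC}, 2015.

\bibitem{Knu75} D.~E. Knuth. Estimating the efficiency of backtrack programs. {\em Math. Comp.}, 29:121--136, 1975.

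\bibitem{LT80} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. {\em SIAM J. Comput.}, 9:615--627, 1980.

\bibitem{LW24} G.~Liu and H.~Wang. Unweighted geometric hitting set for line-constrained disks and related problems. In {\em Proc. MFCS}, 2024. arXiv:2407.00331.

\bibitem{LW24b} G.~Liu and H.~Wang. On line-separable weighted unit-disk coverage and related problems. In {\em Proc. MFCS}, 2024. arXiv:2407.00329.

\bibitem{LW25} G.~Liu and H.~Wang. An optimal algorithm for half-plane hitting set. arXiv:2501.02195, 2025.

\bibitem{Mat92a} J.~Matou\v{s}ek. Efficient partition trees. {\em Discrete Comput. Geom.}, 8:315--334, 1992.

\bibitem{Mat92b} J.~Matou\v{s}ek. Reporting points in halfspaces. {\em Comput. Geom.}, 2:169--186, 1992.

\bibitem{Mat93} J.~Matou\v{s}ek. Range searching with efficient hierarchical cuttings. {\em Discrete Comput. Geom.}, 10:157--182, 1993.

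\bibitem{MS95} J.~S.~B. Mitchell and S.~Suri. Separation and approximation of polyhedral objects. {\em Comput. Geom.}, 5:95--114, 1995.

\bibitem{MR10} N.~H. Mustafa and S.~Ray. Improved results on geometric hitting set problems. {\em Discrete Comput. Geom.}, 44:883--895, 2010.

\bibitem{WX24} H.~Wang and J.~Xue. Algorithms for halfplane coverage and related problems. In {\em Proc. SoCG}, 2024. arXiv:2402.16323.

\end{thebibliography}

\end{document}
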